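\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[top=25mm,bottom=27mm,left=27mm,right=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Sharp stability for Owings's sumset theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $2$-coloring of $\N$ admits an infinite $B$ with $B+B$ monochromatic,
but some $3$-colorings do not. We determine how much of a third color is
needed. The two-color theorem survives when $O(\log x)$ integers up to $x$ are
left uncolored, and it fails for every larger order of growth. It also survives
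the removal of any set whose local density satisfies a Dini condition. It needs
the coloring only on a sequence of intervals $[N,4N+h]$ with $N,h\to\infty$, and
the constant $4$ is optimal. Finally, we show that the theorem is one-sided: if
the first color contains no infinite sumset $B+B$, then for every $k$ the second
contains
\[
2kB\cup\{x_1+\dots+x_k+ky:\ x_1,\dots,x_k,y\in B,\ x_1,\dots,x_k<y\}
\]
for some infinite $B$. All of these results have versions for the weighted sums
$mx+\ell y$, $x\le y$.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey theory on the integers asks which configurations survive when
$\N=\{1,2,\dots\}$ is split into finitely many parts. This paper is about
infinite sumsets in which a summand may be repeated, and about why two parts
behave differently from three. A \emph{coloring} is a partition, and a set is
\emph{monochromatic} if it lies in one class.

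\subsection{Owings's question and the third color}

By Hindman's theorem \cite{Hindman74}, every finite coloring of $\N$ admits an
infinite set whose sums of distinct elements all have the same color. In 1974,
Owings \cite{Owings74} asked whether every $2$-coloring admits an infinite $B$
for which $B+B=\{x+y:x,y\in B\}$, doubles included, is monochromatic.
Hindman \cite{Hindman79} found a counterexample with three colors. He also gave
a positive answer for two colors when one class contains arbitrarily long
progressions of even integers with a fixed difference. The question was settled
affirmatively in 2026 by Huang, Lian, Shao, Xiao, Xu and Zhang \cite{HLSXXZ}.

The third color in a counterexample can be used sparingly. Erd\H{o}s
\cite{Erdos77} remarked that one class in Hindman's example has $O(x^{1/2})$
elements up to $x$, and asked whether this is best
possible.\footnote{We quote this remark from memory and have not been able to
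check its wording. Nothing below depends on it.}
The theorem of \cite{HLSXXZ} says that each class must be infinite. Our first
result finds the exact threshold.

\begin{thm}\label{main1}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\N=C_1\sqcup C_2\sqcup S$, where
\begin{equation}\label{eq:log}
\liminf_{x\to\infty}\frac{|S\cap[1,x]|}{\log x}<\infty .
\end{equation}
Then $B+B\subseteq C_i$ for some $i\in\{1,2\}$ and some infinite
$B\subseteq\N$.
\item[(ii)] If $f(x)/\log x\to\infty$, then there is a partition
$\N=C_1\sqcup C_2\sqcup C_3$ such that $|C_3\cap[1,x]|\le f(x)$ for all large
$x$ and no class contains $B+B$ with $B$ infinite.
\end{enumerate}
\end{thm}

Part (ii) is a variant of Hindman's construction. The main work is in part (i),
whose case $S=\emptyset$ is \cite[Theorem~1.1]{HLSXXZ}.

\subsection{Sumsets in sets of large density}

Kra, Moreira, Richter and Robertson \cite{KMRR24} proved that a set of positive
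upper Banach density contains a shift of $\{x+y:x,y\in B,\ x\ne y\}$ for some
infinite $B$; see \cite{KMRR25} for the surrounding problems. When doubles are
included, the density has to be large. Sharp thresholds were obtained by Kousek
and Radi\'c \cite{KR}, by Kousek \cite{Kousek26} along general F{\o}lner
sequences, and by Li and Su \cite{LiSu} for lower Banach density. Kousek
\cite[Appendix~A]{Kousek26} suggests that no density argument can answer
Owings's question. Theorem~\ref{main1} shows how fine the distinction is: the
answer is decided by sets with about $\log x$ elements up to $x$.

\subsection{Weighted and local form}

Fix $m,\ell\in\N$, and put
\[
s=m+\ell,\qquad \lambda=\frac{s}{\ell},\qquad \theta=\frac1\lambda,\qquad
P(B)=\{mx+\ell y:x,y\in B,\ x\le y\}.
\]
For $m=\ell=1$ we have $\lambda=2$ and $P(B)=B+B$. The second main theorem of
\cite{HLSXXZ} states that every $2$-coloring of $\N$ admits an infinite $B$ with
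$P(B)$ monochromatic.

What matters about the uncolored set is how much it clusters.

\begin{defn}\label{def:thin}
Let $(J_k)$ be a sequence of real intervals whose left endpoints tend to
infinity. For $S\subseteq\N$ and $W>0$, put
\[
\sigma(W)=\limsup_{k\to\infty}\,
\max\{|S\cap I|: I\subseteq J_k \text{ an interval of length at most }W\}.
\]
We call $S$ \emph{thin along $(J_k)$} if
$\int_1^\infty\sigma(W)W^{-2}\,dW<\infty$.
\end{defn}

The definition ignores the part of $S$ outside the intervals $J_k$. A set whose
gaps tend to infinity is thin along every sequence, although its density may
tend to zero arbitrarily slowly. The same is true of a set with
$O(W/(\log W)^{1+\delta})$ elements in each interval of length $W\ge2$, for some
$\delta>0$.

\begin{thm}\label{main2}
Let $N_k\to\infty$ and $h_k\to\infty$, and put $J_k=[N_k,\lambda^2N_k+h_k]$.
Let $\N=C_1\sqcup C_2\sqcup S$, where $S$ is thin along $(J_k)$. Then
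$P(B)\subseteq C_i$ for some $i\in\{1,2\}$ and some infinite $B\subseteq\N$.
\end{thm}

Thus it is enough to color the intervals $J_k$, however far apart they are, and
a thin set may be omitted even there. The intervals cannot be shortened to
$[N_k,\lambda^2N_k-h_k]$; see Proposition~\ref{prop:window}. Since a finite
union of thin sets is thin, a finite coloring with no monochromatic $P(B)$ has
at least three classes that are not thin along $(J_k)$.

\subsection{One-sided form}

Owings's question treats the two colors alike, but the reason for its answer is
a property of a single set. If a set contains no $P(B)$, then its complement
contains much more than $P(B)$. Define
\[
Q(B)=sB\cup\{x_1+\dots+x_m+\ell y:\ x_1,\dots,x_m,y\in B,\ x_1,\dots,x_m<y\}.
\]
The $x_i$ need not be distinct. Hence $Q(B)$ contains $P(B)$, together with the
values at increasing tuples from $B$ of \emph{every} linear form with positive
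integer coefficients, coefficient sum $s$ and last coefficient $\ell$.

\begin{thm}\label{main3}
Let $N_k\to\infty$ and $h_k\to\infty$, and put $J_k=[N_k,\lambda^3N_k+h_k]$.
Let $\N=C_1\sqcup C_2\sqcup S$, where $S$ is thin along $(J_k)$. Suppose that
$C_1$ contains no set $P(B)$ with $B$ infinite. Then the following hold.
\begin{enumerate}
\item[(i)] There is a Bohr set $V$ such that, for every $r>0$, some integer
$y>r$ satisfies
\[
sy\in V\cap C_2\qquad\text{and}\qquad V\cap[\ell y,\ell y+r]\subseteq C_2 .
\]
\item[(ii)] There is an infinite $B\subseteq\N$ with $Q(B)\subseteq C_2$.
\end{enumerate}
\end{thm}

Bohr sets are defined in Section~\ref{sec2}. Theorem~\ref{main3} is new also
for $S=\emptyset$. For $m=\ell=k$, the set $P(B)$ is the sumset $kB+kB$, and we
obtain the last assertion of the abstract. In contrast, there is a $2$-coloring
with no monochromatic $B+B+B$ \cite[Section~5.3]{HLSXXZ}.

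The proofs in \cite{HLSXXZ} rest on an identity for ultrafilter translates of
the coloring. That identity requires two complementary colors and involves all
dilations of $\N$, so it is not available here. Our proof uses Ramsey's theorem
and the theorem of Bergelson, Furstenberg and Weiss on sumsets, and it treats
all weights at once. In particular, it gives a short combinatorial proof of both
main theorems of \cite{HLSXXZ}. One essential idea is due to Hindman: choose the
last good block before a long block of the other color, and then produce a later
one. See \cite[Corollary~2.10]{Hindman79}, and
\cite[Appendix~A]{HLSXXZ} for the weighted version. We run this argument inside
a Bohr set, with open sets that are repeatedly punctured by $S$ in place of
blocks, and with different hypotheses on the two colors.

\subsection*{Organization of the paper}
Section~\ref{sec2} contains the facts we need about Bohr sets, thin sets and
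averages. In Section~\ref{sec3} we prove Theorems~\ref{main2} and~\ref{main3}
and deduce Theorem~\ref{main1}(i). Section~\ref{sec4} gives the
counterexamples, including Theorem~\ref{main1}(ii), and records two questions
that we leave open.

\section{Preliminaries}\label{sec2}

The numbers $m,\ell,s,\lambda,\theta$ are fixed throughout. Intervals are
intervals of real numbers, and $\|t\|$ is the distance from $t$ to $\Z$. When we
pass to a subsequence we keep the original indices, so ``for large $k$'' refers
to the indices that remain.

\subsection{Bohr sets}

A \emph{Bohr set} is a nonempty set of the form
$\{n\in\Z:(n\alpha_1,\dots,n\alpha_d)\in O+\Z^d\}$, where
$\alpha_1,\dots,\alpha_d\in\R$ and $O\subseteq\R^d$ is open. Bohr sets have
bounded gaps. A \emph{box} is a Bohr set of the special form
\[
U(n_0,\alpha,\varepsilon)=
\{n\in\Z:\|(n-n_0)\alpha_i\|<\varepsilon\text{ for }1\le i\le d\},
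\qquad n_0\in\Z,\quad 0<\varepsilon\le\tfrac14 .
\]
Every Bohr set contains a box, and $\Z$ is itself a box. A subset of $\Z$ is
\emph{thick} if it contains arbitrarily long runs of consecutive integers. The
\emph{upper Banach density} of $X\subseteq\Z$ is
$d^*(X)=\lim_{W\to\infty}\sup_a|X\cap[a,a+W]|/W$.

The following result strengthens a theorem of Jin \cite{Jin}.

\begin{thm}[Bergelson--Furstenberg--Weiss \cite{BFW}]\label{thm:BFW}
If $X,T\subseteq\Z$ have positive upper Banach density, then there are a Bohr
set $V$ and a thick set $H$ with $V\cap H\subseteq X+T$.
\end{thm}

We use boxes because membership in a box is preserved by suitable averages.

\begin{lemma}\label{lem:convex}
Let $U$ be a box, $F\subseteq\Z$ a finite set, and $(p_k)$ a sequence of
integers. There is a subsequence whose terms are congruent modulo $s$ and such
that, for all of its indices $k,k_1,\dots,k_s$ and all $a\in F$,
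\[
\frac{p_{k_1}+\dots+p_{k_s}}{s}+a\in U
\quad\Longleftrightarrow\quad p_k+a\in U .
\]
\end{lemma}

\begin{proof}
Let $U=U(n_0,\alpha,\varepsilon)$. By the pigeonhole principle we may assume
that $p_k=p+sq_k$ with $p,q_k\in\Z$, and that
$q_k\alpha_i\equiv\delta_{k,i}\pmod 1$ with $|\delta_{k,i}|<\varepsilon/s$.
For $1\le i\le d$ and $a\in F$, put
\[
K_{i,a}=\{t\in(-\varepsilon,\varepsilon):
\|(p+a-n_0)\alpha_i+t\|<\varepsilon\}.
\]
As $t$ runs through $\R$, the displayed inequality changes its truth value at
points that are at least $2\varepsilon$ apart. Hence $K_{i,a}$ and its
complement in $(-\varepsilon,\varepsilon)$ are both convex. Pass to a
subsequence on which, for each pair $(i,a)$, the truth of
$s\delta_{k,i}\in K_{i,a}$ does not depend on $k$.

Now $p_k+a\in U$ exactly when $s\delta_{k,i}\in K_{i,a}$ for all $i$. Likewise,
$p+q_{k_1}+\dots+q_{k_s}+a\in U$ exactly when
$\delta_{k_1,i}+\dots+\delta_{k_s,i}\in K_{i,a}$ for all $i$. The last sum is
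the mean of $s\delta_{k_1,i},\dots,s\delta_{k_s,i}$, so the two conditions are
equivalent.
\end{proof}

\subsection{Thin sets and large sets}

The function $\sigma$ of Definition~\ref{def:thin} is nondecreasing and
integer-valued. For fixed $W$ and all large $k$, an interval of length at most
$W$ in $J_k$ therefore contains at most $\sigma(W)$ points of $S$.

\begin{lemma}\label{lem:dini}
If $S$ is thin along $(J_k)$, then
\[
\sum_{j\ge0}\theta^j\sigma(\lambda^jL)=o(L)\qquad(L\to\infty).
\]
In particular, $\sigma(L)=o(L)$.
\end{lemma}

\begin{proof}
Monotonicity gives
$\int_W^{\lambda W}\sigma(t)t^{-2}\,dt\ge(1-\theta)\sigma(W)/W$. Summing over
$W=\lambda^jL$ bounds the series by
$(1-\theta)^{-1}L\int_L^\infty\sigma(t)t^{-2}\,dt$.
\end{proof}

We also need piecewise syndeticity relative to a sequence of intervals. Let
$(E_k)$ be closed intervals whose lengths and left endpoints tend to infinity.
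Call $Y\subseteq\N$ \emph{$g$-large along $(E_k)$} if, for every $W$, infinitely
many $E_k$ contain a closed interval of length $W$ all of whose closed
subintervals of length $g$ meet $Y$. Call $Y$ \emph{large} if it is $g$-large
for some $g$. Then $\N$ is large, finite sets are not, and large sets have
positive upper Banach density. The next lemma is a form of Brown's lemma
\cite{Brown}.

\begin{lemma}\label{lem:large}
Let $Y,Z\subseteq\N$.
\begin{enumerate}
\item[(i)] If $Z$ is not large, then for every $W$ and all large $k$, the
interval $E_k$ contains an interval of length $W$ that misses $Z$.
\item[(ii)] If $Y$ is $g$-large and $Z$ is not large, then $Y\setminus Z$ is
$g$-large. Hence a finite union of sets that are not large is not large.
\item[(iii)] Suppose that $\sigma(W)=o(W)$ and that, for each $W$ and all large
$k$, every interval of length $W$ in $E_k$ has at most $\sigma(W)$ points of
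$Z$. Then $Z$ is not large.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z$ is not large, and fix $W$. Since $Z$ is not $W$-large, there is
$W'$ such that, for all large $k$, every closed interval of length $W'$ in $E_k$
has a closed subinterval of length $W$ that misses $Z$. This gives (i). Applied
to the intervals of length $W'$ that witness the $g$-largeness of $Y$, it gives
(ii). For (iii), $g$-largeness of $Z$ would force
$\sigma(W)\ge\lfloor W/(g+1)\rfloor$ for all $W$.
\end{proof}

\subsection{Averages, free sets and flags}

After division by $s$, the sum $mx+\ell y$ becomes the weighted average
\[
\mu(x,y)=\frac{mx+\ell y}{s}=(1-\theta)x+\theta y .
\]
It is an integer when $x\equiv y\pmod s$, and $\mu(x+a,y+a)=\mu(x,y)+a$.

\begin{defn}
A set $A\subseteq\N$ is \emph{free} if there is no infinite $X\subseteq A$,
contained in one residue class modulo $s$, such that $\mu(x,y)\in A$ for all
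$x<y$ in $X$.

Let $U$ be a box. A set $C\subseteq\N$ \emph{has $U$-flags} if, for every $r>0$,
there is $y\in U\cap C$ with $y>r$ and $U\cap[\theta y,\theta y+r]\subseteq C$.
\end{defn}

\begin{lemma}\label{lem:flag}
If $C$ has $U$-flags, then there is an infinite $X\subseteq C$ such that
\[
\frac{x_1+\dots+x_m+\ell y}{s}\in C
\]
whenever $x_1,\dots,x_m,y\in X$ and $x_1,\dots,x_m<y$.
\end{lemma}

\begin{proof}
Choose $y_1<y_2<\cdots$ in $U\cap C$ with
$U\cap[\theta y_j,\theta y_j+y_{j-1}]\subseteq C$ for $j\ge2$. Let $X$ be the
subsequence given by Lemma~\ref{lem:convex} with $F=\{0\}$. If $y=y_j$, then the
displayed number is an average of $s$ elements of $X$, so it belongs to $U$. It
also lies in $[\theta y_j,\theta y_j+y_{j-1}]$. Hence it belongs to $C$.
\end{proof}

The next lemma says that a free set cannot repeat one of its finite patterns at
a certain lower position.

\begin{lemma}\label{lem:copy}
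Let $A$ be free, $U$ a box, $F\subseteq\Z$ a finite set, and $p_k\to\infty$ a
sequence of integers. There are an integer $p\ge s$ and a subsequence on which
$q_k=\mu(p,p_k)$ is an integer and, for every $a\in F$:
\begin{enumerate}
\item[(i)] $q_k+a\in U$ if and only if $p_k+a\in U$;
\item[(ii)] if $p_k+a\in A$, then $q_k+a\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a strictly increasing subsequence with $p_k\ge s$ that satisfies
Lemma~\ref{lem:convex} and on which the set $F_1=\{a\in F:p_k+a\in A\}$ does not
depend on $k$. By Ramsey's theorem, we may also assume that
\[
F_2=\{a\in F:\mu(p_i,p_k)+a\in A\}
\]
is the same for all $i<k$. If $a\in F_1\cap F_2$, then the numbers $p_k+a$ form
a set $X$ that contradicts the freeness of $A$. So $F_1\cap F_2=\emptyset$. Let
$p$ be the first term of the subsequence, and discard that term. Then (ii)
holds, and (i) follows from Lemma~\ref{lem:convex}.
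\end{proof}

\section{Proof of the main theorems}\label{sec3}

Until Section~\ref{sec:completion}, we assume that
\begin{equation*}\tag{H}\label{hyp}
\N=A\sqcup C\sqcup S,\qquad A\text{ is free},\qquad
S\text{ is thin along }(J_k).
\end{equation*}
Once a box $U$ has been fixed, we call a set $O$ of positive reals \emph{red} if
$O\cap U\subseteq A$, and \emph{blue} if $O\cap U\subseteq C$. Our aim is to
find $U$-flags in $C$.

\medskip
\noindent\textbf{A brief outline of the proof.}\enspace
If $A$ is large at one scale, then freeness forces $C$ to contain translates of
long pieces of a sumset at $\theta$ times that scale. By Theorem~\ref{thm:BFW},
this gives a box $U$ with long blue intervals
(Proposition~\ref{prop:start}).

Suppose that $C$ has no $U$-flags. A blue interval at position $v$ then forces
an interval at position $\lambda v$ that is about $\lambda$ times as long and is
red apart from points of $S$. Lemma~\ref{lem:copy} turns this into an interval
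of the same length, slightly to the right of $v$, that is blue apart from points
of $S$. Each point of $S$ splits an interval in two, and each piece loses a
bounded length at the next step. Thinness ensures that the expansion by
$\lambda$ outweighs these losses. After finitely many steps we recover an
unbroken blue interval of the original length, a bounded distance further right
(Proposition~\ref{prop:move}). This is impossible for the last blue interval
before a long interval that misses $U\cap C$ (Proposition~\ref{prop:flags}).

\subsection{Long blue intervals}

\begin{prop}\label{prop:start}
Assume \eqref{hyp}. Let $M_k\to\infty$ and $\eta_k\to\infty$, and suppose that
$D_k=[M_k,M_k+3\eta_k]\subseteq J_k$. If $A$ is large along
\[
E_k=[\lambda(M_k+\eta_k),\lambda(M_k+2\eta_k)],
\]
then there is a box $U$ such that, for every $L$, infinitely many $D_k$ contain
a blue interval of length $L$.
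\end{prop}

\begin{proof}
In this proof, largeness is taken along $(E_k)$. By Lemma~\ref{lem:large}(ii),
there is $\rho\in\{0,\dots,s-1\}$ such that $Y^*=A\cap(\rho+s\Z)$ is large. For
$x\in Y\subseteq Y^*$, put
\[
Y(x)=\{y\in Y:y>x,\ \mu(x,y)\in A\}.
\]
Suppose that every large $Y\subseteq Y^*$ had an element $x$ with $Y(x)$ large.
Starting from $Y^*$, and repeatedly replacing $Y$ by $Y(x)$, we would select
$x_1<x_2<\cdots$ in $Y^*$ with $\mu(x_i,x_j)\in A$ for all $i<j$. This
contradicts freeness. So there are $g$ and a $g$-large set $Y\subseteq Y^*$ such
that $Y(x)$ is not large for any $x\in Y$.

Fix $x\in Y$. The map $y\mapsto\mu(x,y)$ is injective, shortens intervals, and
sends $E_k$ into $D_k\subseteq J_k$ for large $k$. By Lemmas~\ref{lem:dini}
and~\ref{lem:large}(iii), the set $\{y\in Y:\mu(x,y)\in S\}$ is not large.
Lemma~\ref{lem:large}(ii) now shows that, for every $n$, the set
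\[
Y_n=\{y\in Y:\mu(x,y)\in C\text{ for all }x\in Y\cap[1,n]\}
\]
is $g$-large, with the same $g$.

Choose $k_1<k_2<\cdots$ and $y_n\in Y_n\cap E_{k_n}$ such that every closed
subinterval of $[y_n-n,y_n+n]$ of length $g$ meets $Y_n$. Along a subsequence,
the indicator functions of $Y_n-y_n$ converge pointwise to that of a set
$T_0\subseteq s\Z$. This set meets every closed interval of length $g$. Put
\[
X=(1-\theta)(Y-\rho),\qquad T=\theta T_0,\qquad z_n=\mu(\rho,y_n).
\]
Then $X$ and $T$ are sets of integers of positive upper Banach density, and
$z_n\in\Z$. If $x\in Y$ and $t\in T_0$, then $y_n+t\in Y_n$ and $x\le n$ for all
large $n$. For these $n$,
\[
z_n+(1-\theta)(x-\rho)+\theta t=\mu(x,y_n+t)\in C .
\]
We have shown that
\begin{equation}\label{eq:sumset}
\text{for each }w\in X+T,\quad z_n+w\in C\ \text{ for all large }n .
\end{equation}

By Theorem~\ref{thm:BFW}, there are a box $V=U(n_0,\alpha,2\varepsilon)$ and a
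thick set $H$ with $V\cap H\subseteq X+T$. Pass to a subsequence on which
$\|(z_n-z_{n'})\alpha_i\|<\varepsilon$ for all $n,n'$ and $i$. Let $z$ be its
first term, and put $U=U(n_0+z,\alpha,\varepsilon)$. Then $U-z_n\subseteq V$ for
every $n$ in the subsequence.

Given $L$, choose an interval $I$ of length $L$ with $I\cap\Z\subseteq H$. The
set $V\cap I$ is finite, so \eqref{eq:sumset} gives
\[
U\cap(z_n+I)\subseteq z_n+(V\cap I)\subseteq C
\]
for all large $n$. Finally, $z_n=\theta y_n+(1-\theta)\rho$ and
$\theta y_n\in[M_{k_n}+\eta_{k_n},M_{k_n}+2\eta_{k_n}]$. Hence
$z_n+I\subseteq D_{k_n}$ for all large $n$.
\end{proof}

\subsection{Moving a blue set to the right}\label{sec:move}

In this subsection we fix a box $U$ and assume, in addition to \eqref{hyp}, that
$C$ has no $U$-flags. Thus there is $r>0$ such that
\begin{equation}\label{eq:noflag}
y>r\ \text{ and }\ [\theta y,\theta y+r]\text{ is blue}
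\quad\Longrightarrow\quad y\notin U\cap C .
\end{equation}

Call a sequence of reals $(v_k)$, indexed by an infinite set of values of $k$,
\emph{inner} if for every $R>0$ we have $[v_k,\lambda v_k+R]\subseteq J_k$ for
all large $k$. We include the requirement $v_k\to\infty$. If $(v_k)$ is inner
and $v_k'-v_k$ is nonnegative and bounded, then $(v_k')$ is inner.

\begin{lemma}\label{lem:step}
Let $(v_k)$ be inner, and let $W,t>0$ and $n\in\N$. Suppose that
$O_k\subseteq(v_k,v_k+W)$ is blue, is a union of at most $n$ open intervals, and
has Lebesgue measure at least $t$. Then, along a subsequence, there are reals
$v_k'$ and blue sets $O_k'\subseteq(v_k',v_k'+\lambda W)$ such that:
\begin{enumerate}
\item[(i)] $v_k'-v_k$ is at least $1$ and is bounded;
\item[(ii)] $O_k'$ is a union of at most $n+2\sigma(\lambda W)$ open intervals;
\item[(iii)] $O_k'$ has measure at least $\lambda(t-nr)$.
\end{enumerate}
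\end{lemma}

\begin{proof}
Put
\[
G_k=\{y\in\R:[\theta y,\theta y+r]\subseteq O_k\}
\subseteq(\lambda v_k,\lambda v_k+\lambda W).
\]
A component $(a,b)$ of $O_k$ contributes the interval
$(\lambda a,\lambda(b-r))$ if $b-a>r$, and contributes nothing otherwise. So
$G_k$ is a union of at most $n$ open intervals, of total length at least
$\lambda(t-nr)$. By \eqref{eq:noflag}, it misses $U\cap C$ for large $k$. Hence
$G_k\setminus S$ is red. For large $k$, the interval
$(\lambda v_k,\lambda v_k+\lambda W)$ lies in $J_k$, so $G_k\setminus S$ is a
union of at most $n+\sigma(\lambda W)$ open intervals.

Apply Lemma~\ref{lem:copy} with $p_k=\lfloor\lambda v_k\rfloor$ and
$F=\Z\cap[0,\lambda W+1]$. With $p$ and $q_k$ as in that lemma, define
\[
O_k'=\bigl((G_k\setminus S)+q_k-p_k\bigr)\setminus S,
\qquad v_k'=\lambda v_k+q_k-p_k .
\]
Then $O_k'\subseteq(v_k',v_k'+\lambda W)$, and
\[
v_k'-v_k=(1-\theta)(p+\lambda v_k-p_k)\in
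\bigl[(1-\theta)p,\,(1-\theta)(p+1)\bigr].
\]
Since $(1-\theta)p\ge m\ge1$, this proves (i). It follows that
$(v_k',v_k'+\lambda W)\subseteq J_k$ for large $k$, which gives (ii). Removing
finitely many points does not change the measure, so (iii) holds.

It remains to check that $O_k'$ is blue. Let $q_k+a\in O_k'\cap U$. Then
$p_k+a\in G_k\setminus S$ and $a\in F$. By Lemma~\ref{lem:copy}(i), we have
$p_k+a\in U$, and so $p_k+a\in A$ because $G_k\setminus S$ is red. By
Lemma~\ref{lem:copy}(ii), $q_k+a\notin A$. Since also $q_k+a\notin S$, we get
$q_k+a\in C$.
\end{proof}

Iterating the lemma restores an unbroken interval. This is the only place where
the full strength of thinness is used.

\begin{prop}\label{prop:move}
Every sufficiently large $L$ has the following property. Let $(v_k)$ be inner,
and suppose that each interval $(v_k,v_k+L)$ is blue. Then, along a subsequence,
there are integers $v_k^*>v_k$ such that $v_k^*-v_k$ is bounded and
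$(v_k^*,v_k^*+L)$ is blue.
\end{prop}

\begin{proof}
Define $n_0=1$, $t_0=L$, and
\[
n_{j+1}=n_j+2\sigma(\lambda^{j+1}L),\qquad t_{j+1}=\lambda(t_j-rn_j).
\]
Changing the order of summation and using Lemma~\ref{lem:dini}, we find
\[
\sum_{j\ge0}\theta^jn_j
=\frac1{1-\theta}\Bigl(1+2\sum_{j\ge1}\theta^j\sigma(\lambda^jL)\Bigr)=o(L).
\]
Take $L$ so large that this sum is at most $L/(2r)$. Then
\[
\theta^jt_j=L-r\sum_{i<j}\theta^in_i\ge\frac L2\quad\text{for all }j,
\qquad\text{and}\qquad \theta^jn_j\to0 .
\]
Hence we can fix $j\ge1$ with $t_j/n_j\ge L+1$.

Apply Lemma~\ref{lem:step} $j$ times, starting from $O_k=(v_k,v_k+L)$. The new
sequence of positions is inner after each step. Along a subsequence, we obtain
blue sets that have at most $n_j$ components and measure at least $t_j$, and
that lie in $(v_k+1,v_k+R)$ for some $R$ independent of $k$. Each of these sets
has a component of length at least $L+1$. That component contains an interval
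$(v_k^*,v_k^*+L)$ with $v_k^*\in\Z$.
\end{proof}

\subsection{Existence of flags}

\begin{prop}\label{prop:flags}
Assume \eqref{hyp}, and let $U$ be a box. Suppose that, along a subsequence,
there are integers $u_k\to\infty$ and reals $L_k\to\infty$ such that
$(u_k,u_k+L_k)$ is blue and
\[
[u_k,\lambda^2u_k+L_k]\subseteq J_k .
\]
Then $C$ has $U$-flags.
\end{prop}

\begin{proof}
Suppose not, and take $r$ as in \eqref{eq:noflag}. For large $k$, the interval
\[
K_k=\bigl(\lambda u_k,\ \lambda(u_k+L_k-r)\bigr)
\]
contains no point of $U\cap C$. Indeed, for $y\in K_k$ the interval
$[\theta y,\theta y+r]$ lies in $(u_k,u_k+L_k)$.

Fix $L$ so large that Proposition~\ref{prop:move} applies and every open
interval of length $L$ meets $U$. For large $k$, let $v_k$ be the largest
integer in $[u_k,\lambda u_k]$ for which $(v_k,v_k+L)$ is blue. It exists
because $u_k$ is such an integer. The sequence $(v_k)$ is inner, since
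$[v_k,\lambda v_k+R]\subseteq[u_k,\lambda^2u_k+L_k]$ as soon as $L_k\ge R$.

Let $v_k^*$ be given by Proposition~\ref{prop:move}. The maximality of $v_k$
forces $v_k^*>\lambda u_k$. On the other hand, $v_k^*-\lambda u_k$ is bounded,
while the length of $K_k$ tends to infinity. So $(v_k^*,v_k^*+L)\subseteq K_k$
for large $k$. This interval is blue and meets $U$. Hence $K_k$ meets $U\cap C$,
a contradiction.
\end{proof}

\subsection{Completion of the proofs}\label{sec:completion}

Let $\N=C_1\sqcup C_2\sqcup S$ and $(J_k)$ be as in Theorem~\ref{main2} or
Theorem~\ref{main3}. Put
\[
A_i=\{n\in\N:sn\in C_i\},\qquad S'=\{n\in\N:sn\in S\},\qquad J_k'=s^{-1}J_k .
\]
The function of Definition~\ref{def:thin} for $S'$ along $(J_k')$ is at most
$\sigma(sW)$, so $S'$ is thin along $(J_k')$. The definitions and
Lemma~\ref{lem:flag} give two implications:
\begin{align}
A_i\text{ is not free}
&\ \Longrightarrow\ P(B)\subseteq C_i\text{ for some infinite }B,
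\label{eq:P}\\
A_i\text{ has }U\text{-flags}
&\ \Longrightarrow\ Q(B)\subseteq C_i\text{ for some infinite }B.
\label{eq:Q}
\end{align}
In both cases $B$ is the set called $X$ above.

Set $M_k=N_k/s$ and $\eta_k=h_k/(6s\lambda^3)$. Then
\[
J_k'=[M_k,\lambda^eM_k+6\lambda^3\eta_k],
\]
where $e=2$ for Theorem~\ref{main2} and $e=3$ for Theorem~\ref{main3}. Let $D_k$
and $E_k$ be as in Proposition~\ref{prop:start}. Both lie in $J_k'$ for large
$k$. By Lemmas~\ref{lem:dini} and~\ref{lem:large}(iii), $S'$ is not large along
$(E_k)$.

\begin{lemma}\label{lem:both}
If $A_1$ is free and large along $(E_k)$, then $A_2$ has $U$-flags for some box
$U$.
\end{lemma}

\begin{proof}
Hypothesis \eqref{hyp} holds for $A_1,A_2,S'$ and $(J_k')$.
Proposition~\ref{prop:start} gives a box $U$ and, along a subsequence, blue
intervals $(u_k,u_k+L_k)\subseteq D_k$ with $u_k\in\N$ and $L_k\to\infty$. We
have $u_k\ge M_k$ and
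\[
\lambda^2u_k+L_k\le\lambda^2(M_k+3\eta_k)+3\eta_k
\le\lambda^2M_k+6\lambda^3\eta_k .
\]
So Proposition~\ref{prop:flags} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $\N$ is large along $(E_k)$ and $S'$ is not, one of $A_1,A_2$ is large. By
symmetry, assume that it is $A_1$. If $A_1$ is not free, use \eqref{eq:P}.
Otherwise, Lemma~\ref{lem:both} and \eqref{eq:Q} give an infinite $B$ with
$P(B)\subseteq Q(B)\subseteq C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By \eqref{eq:P}, $A_1$ is free. We claim that $A_2$ has $U$-flags for some box
$U$. If $A_1$ is large along $(E_k)$, this is Lemma~\ref{lem:both}. Otherwise
$A_1\cup S'$ is not large. By Lemma~\ref{lem:large}(i), there are then intervals
$(u_k,u_k+L_k)\subseteq E_k$, with $u_k\in\N$ and $L_k\to\infty$, all of whose
integer points lie in $A_2$. They are blue for the box $U=\Z$. Moreover,
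$u_k\ge M_k$ and
\[
\lambda^2u_k+L_k\le\lambda^3(M_k+2\eta_k)+\lambda\eta_k
\le\lambda^3M_k+6\lambda^3\eta_k .
\]
Proposition~\ref{prop:flags} proves the claim.

Part (ii) now follows from \eqref{eq:Q}. For part (i), write
$U=U(n_0,\alpha,\varepsilon)$ and put
\[
V=sU=\{n\in\Z:\|n/s\|<1/s,\ \|(n-sn_0)\alpha_i/s\|<\varepsilon
\text{ for all }i\}.
\]
This is a Bohr set. If $y\in U\cap A_2$ and
$U\cap[\theta y,\theta y+r]\subseteq A_2$, then $sy\in V\cap C_2$ and
$V\cap[\ell y,\ell y+sr]\subseteq C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(i)]
We give the argument for arbitrary $m,\ell$. If
$|S\cap[\lambda^{4j},\lambda^{4j+4}]|$ tended to infinity with $j$, then so
would $|S\cap[1,x]|/\log x$. By \eqref{eq:log}, there are therefore
$N_k\to\infty$ for which $|S\cap[N_k,\lambda^4N_k]|$ is bounded. So $S$ is thin
along these intervals, and the hypotheses on $S$ in Theorems~\ref{main2}
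and~\ref{main3} both hold. Theorem~\ref{main2} with $m=\ell=1$ gives the
assertion.
\end{proof}

\section{Counterexamples}\label{sec4}

Both constructions below modify the logarithmic colorings of Hindman
\cite{Hindman79}; see also \cite[Section~5]{HLSXXZ}.

\subsection{The three-color obstruction}

The next proposition contains Theorem~\ref{main1}(ii). It also shows that
thinness cannot be replaced by small upper Banach density.

\begin{prop}\label{prop:three}
Let $d\in\N$, and suppose that $f(x)/\log x\to\infty$. There is a partition
$\N=C_1\sqcup C_2\sqcup C_3$ such that no class contains $P(B)$ with $B$
infinite, $d^*(C_3)\le1/d$, and $|C_3\cap[1,x]|\le f(x)$ for all large $x$.
\end{prop}

\begin{proof}
Put $g(x)=\inf_{x'\ge x}f(x')/\log x'$. This function is nondecreasing and tends
to infinity. Choose $j_0\ge2$ with $g(\lambda^{j_0-1})\ge1$, and for $j\ge j_0$
let
\[
w_j=\min\bigl\{j,\ g(\lambda^{j-1})^{1/2}\bigr\}.
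\]
For $0\le\rho<d$, put $t_\rho=\lambda^{\rho/d}$. Let $n\equiv\rho\pmod d$. We
place $n$ in $C_3$ if $|n-t_\rho\lambda^j|\le w_j$ for some even $j\ge j_0$.
Otherwise we place $n$ in $C_1$ or $C_2$ according to the parity of
$\lfloor\log_\lambda(n/t_\rho)\rfloor$.

For large $x$, only indices $j$ with $\lambda^{j-1}\le x$ contribute to
$C_3\cap[1,x]$. Hence
\[
|C_3\cap[1,x]|=O\bigl(g(x)^{1/2}\log x\bigr),
\]
which is at most $f(x)$ for large $x$. The gaps between the intervals
$[t_\rho\lambda^j-w_j,t_\rho\lambda^j+w_j]$, listed in increasing order, tend to
infinity. Each interval contributes only one residue class modulo $d$ to $C_3$.
So $d^*(C_3)\le1/d$.

Suppose that $P(B)$ is monochromatic for some infinite $B$. We may assume that
$B$ lies in one residue class modulo $d$. Then $P(B)$ lies in a single class
$\rho$ modulo $d$; write $t=t_\rho$. Fix $x\in B$, and compare
\[
\ell y+mx\qquad\text{and}\qquad sy=\lambda\ell y
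\]
as $y\to\infty$ in $B$. Let $e(y)$ be the distance from $\ell y$ to
$\{t\lambda^j:j\in\Z\}$.

Assume first that $e(y)$ is bounded on an infinite subset of $B$. For $y$ in
this subset, the two numbers are within a bounded distance of $t\lambda^j$ and
$t\lambda^{j+1}$ respectively, for some $j=j(y)\to\infty$. Since $w_j\to\infty$
and $w_j=o(\lambda^j)$, exactly one of them lies in $C_3$ when $y$ is large.
This is a contradiction.

So $e(y)\to\infty$. For large $y$, there is then $j$ such that
\[
\ell y+mx\in[t\lambda^j,t\lambda^{j+1}),\qquad
sy\in[t\lambda^{j+1},t\lambda^{j+2}).
\]
Hence the two numbers are not both in $C_1$ and not both in $C_2$. If both were
in $C_3$, their ratio would be $1+o(1)$ times an even power of $\lambda$. But
this ratio tends to $\lambda$, and we again have a contradiction.
\end{proof}

\subsection{The obstruction on short intervals}

We next show that the intervals in Theorem~\ref{main2} cannot be shortened, even
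when they are colored completely.

\begin{prop}\label{prop:window}
Let $N_1\ge1$, $N_{k+1}>\lambda^3N_k$ and $0\le h_k\to\infty$. There is a
partition
\[
\N\cap\bigcup_k[N_k,\lambda^2N_k-h_k]=C_1\sqcup C_2
\]
such that neither class contains $P(B)$ with $B$ infinite.
\end{prop}

\begin{proof}
Put $\beta_k=\lambda N_k-\theta h_k/2$. Place an integer of the $k$th interval in
$C_1$ if it is less than $\beta_k$, and in $C_2$ otherwise. Suppose that
$P(B)\subseteq C_i$ with $B$ infinite. Fix $x\in B$ and take a large $y\in B$.
Then $sy$ lies in the $k$th interval for some large $k$. The number
\[
z=mx+\ell y=\theta\cdot sy+mx
\]
exceeds $\theta N_k>\lambda^2N_{k-1}$, so it lies in no earlier interval. If
$i=1$, then $z<N_k-\theta^2h_k/2+mx<N_k$, so $z$ is uncolored. If $i=2$, then
$z\le\lambda N_k-\theta h_k+mx<\beta_k$, so $z\notin C_2$. Both cases contradict
$z\in C_i$.
\end{proof}

\subsection{Remaining questions}

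The logarithmic threshold and the ratio $\lambda^2$ are optimal. We do not know
whether the integral condition in Definition~\ref{def:thin} is. It implies
$\sigma(W)=o(W)$, and Proposition~\ref{prop:three} shows that a bound
$\sigma(W)\le\varepsilon W+1$ is not enough for any fixed $\varepsilon>0$.

\begin{ques}
Let $d^*(S)=0$. Must every $2$-coloring of $\N\setminus S$ admit an infinite $B$
with $B+B$ monochromatic?
\end{ques}

We also do not know whether the asymmetry in Theorem~\ref{main3} is necessary.
Lemma~\ref{lem:copy} produces a single copy of a pattern. If $C_1$ were only
assumed to contain no $Q(B)$, different points of the pattern could be copied to
different places, and Lemma~\ref{lem:step} would not follow.

\begin{ques}
Let $m\ge2$. Does every $2$-coloring of $\N$ admit an infinite $B$ with $Q(B)$
monochromatic?
\end{ques}

\end{document}
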